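\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{On the invariant densities of the Reverse,\\ Cassaigne and Brun algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Arnoux and Labbé for the invariant
density of the Reverse algorithm: in suitable variables, invariance is the
expansion of the product $(u+v)(u+w)(v+w)$. No natural extension, dual cone or
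polytope is needed. The same approach gives the density of the Cassaigne
algorithm and, with one integration by parts, that of the Brun algorithm in
every dimension. We add a self-contained proof of uniqueness for the first two
algorithms.

Invariant density. Transfer operator.
\end{abstract}

\section{Introduction}\label{sec:intro}

The statistical behavior of a continued fraction algorithm is governed by its
Gauss measure, that is, by an invariant measure equivalent to Lebesgue measure.
In higher dimensions, only a few such measures are known in closed form. Arnoux
and Labbé \cite{AL18} found one for the Reverse algorithm, which completes the
Arnoux-Rauzy map on the simplex $x+y+z=1$. Their main result is that the density
\[
\frac{1}{(1-x)(1-y)(1-z)}
\]
is invariant. They also obtained the densities of the Cassaigne algorithm and of
the unsorted Brun algorithm.

Their proof follows Arnoux and Nogueira \cite{AN93}. It builds an invertible
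extension on a product of two cones, passes to a section of a flow, and computes
the areas of the fibers. Mercat \cite{Mer23} has since automated the method and
removed the flow, and Siukaev \cite{Siu26} has given a version based on graphs.
Applied to the Reverse algorithm, Mercat's version is the shortest earlier route
that we know. It has three ingredients: a cone tiled by its images under the
transposed matrices, a lemma which turns such a tiling into an invariant
density, and a formula of Veech \cite{Vee78} for the volume of a truncated cone.

All three can be dispensed with. Write the density as $1/(uvw)$, where $u=y+z$,
$v=x+z$ and $w=x+y$. Each inverse branch of the algorithm replaces some of
$u,v,w$ by sums of two of them, and the equation which expresses invariance
becomes
\begin{equation}\label{eq:identity}
(u+v)(u+w)(v+w)=vw(v+w)+uw(u+w)+uv(u+v)+2uvw,
\end{equation}
with one term on the right for each of the four branches.

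In this paper, we prove the density formulas of \cite{AL18} in this way. The
principle of testing a density in the transfer equation is classical
\cite{Sch00}. It is recalled in \cite{AL18} and applied there to the Farey map,
and the homogeneous form of the equation that we use is stated in \cite{Mer23}.
What we contribute is a way of writing the densities which makes the test
immediate, and which we have not found used for this purpose. The argument
starts from the formulas; unlike the method of Arnoux and Nogueira, it is not a
procedure for discovering them.

Section~\ref{sec:farey} shows the idea on the Farey map, and
Section~\ref{sec:checking} contains the change of variables on which it rests.
The main result is proved in Section~\ref{sec:reverse}.
Sections~\ref{sec:cassaigne} and~\ref{sec:brun} treat the Cassaigne and Brun
algorithms. Section~\ref{sec:remarks} contains two complements, on which nothing
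else depends. We prove the ergodicity of the Reverse algorithm, and hence the
uniqueness of its measure; this is not proved in \cite{AL18} and is due to Ito,
Langeveld and Thuswaldner \cite{ILT26}. We also recover the invariant domain of
\cite{AL18}.

\section{The unsorted Farey map}\label{sec:farey}

The linear Farey map subtracts the smaller of two positive numbers from the
larger one, so the preimages of $(x,y)$ are $(x,x+y)$ and $(x+y,y)$. The
function $h(x,y)=1/(xy)$ is the sum of its values at these two points:
\begin{equation}\label{eq:farey}
\frac{1}{xy}=\frac{1}{x(x+y)}+\frac{1}{y(x+y)}.
\end{equation}
On the segment $x+y=1$, the two preimages have coordinate sums $1+x$ and $2-x$.
The normalized inverse branches are $x\mapsto x/(1+x)$ and $x\mapsto 1/(2-x)$,
with derivatives $(1+x)^{-2}$ and $(2-x)^{-2}$. As $h$ is homogeneous of degree
$-2$, the derivatives cancel the effect of the normalization. Thus
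\eqref{eq:farey} says exactly that the density $1/(x(1-x))$ is invariant.

\section{Checking the measure on the cone}\label{sec:checking}

The same cancellation takes place in every dimension. Let
$\Lambda=(0,\infty)^d$, let $\|\bx\|=x_1+\dots+x_d$ for $\bx\in\Lambda$, and let
$\Delta=\{\bx\in\Lambda\mid\|\bx\|=1\}$, with Lebesgue measure
$dm=dx_1\cdots dx_{d-1}$. An invertible nonnegative matrix $A$ defines a map
$g_A(\bx)=A\bx/\|A\bx\|$, which is a diffeomorphism from $\Delta$ onto an open
simplex contained in $\Delta$. Its jacobian is well known
\cite[Proposition~5.2]{Vee78}; we include the proof.

\begin{lemma}\label{lem:jacobian}
The jacobian of $g_A$ at $\bx$ is $|\det A|/\|A\bx\|^d$.
\end{lemma}

\begin{proof}
Write the points of $\Lambda$ as $t\bx$ with $\bx\in\Delta$, so that the volume
element is $t^{d-1}\,dt\,dm$. For a Borel set $E\subset\Delta$, the matrix $A$
maps $\{t\bx\mid \bx\in E,\ 0<t<1/\|A\bx\|\}$ onto
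$\{t\bx\mid\bx\in g_A(E),\ 0<t<1\}$. Comparing volumes gives
$|\det A|\int_E\|A\bx\|^{-d}\,dm=m(g_A(E))$.
\end{proof}

An \emph{algorithm} is given by finitely many open cones $\Lambda_i$ which
partition $\Lambda$, and by invertible nonnegative matrices $A_i$ with
$\Lambda_i\subset A_i\Lambda$. Here and below, partitions are understood up to
null sets. The linear map is $F(\bx)=A_i^{-1}\bx$ on $\Lambda_i$, and the
projective map is $f(\bx)=F(\bx)/\|F(\bx)\|$ on $\Delta$. The branches are
called \emph{full} if $\Lambda_i=A_i\Lambda$ for all $i$.

\begin{lemma}\label{lem:criterion}
Let $h\geq0$ be a measurable function on $\Lambda$, homogeneous of degree $-d$.
If
\begin{equation}\label{eq:transfer}
h(\bx)=\sum_{i\,:\,A_i\bx\in\Lambda_i}|\det A_i|\,h(A_i\bx)
\end{equation}
for almost every $\bx\in\Delta$, then $f$ preserves the measure $h\,dm$.
\end{lemma}

\begin{proof}
The preimages of $\bx$ under $f$ are the points $g_{A_i}(\bx)$ for which
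$A_i\bx\in\Lambda_i$. By change of variables and Lemma~\ref{lem:jacobian}, each
of them contributes
\[
h\left(\frac{A_i\bx}{\|A_i\bx\|}\right)\frac{|\det A_i|}{\|A_i\bx\|^d}
=|\det A_i|\,h(A_i\bx)
\]
to the density at $\bx$ of the image of $h\,dm$ under $f$.
\end{proof}

\section{The Reverse algorithm}\label{sec:reverse}

Let $d=3$ and $\bx=(x,y,z)$. If one coordinate exceeds the sum of the other two,
the Reverse algorithm subtracts this sum from it. Otherwise it maps $\bx$ to
$\frac12(-x+y+z,\,x-y+z,\,x+y-z)$. (The factor $\frac12$ is absent from
\cite{AL18}; it has no effect on $f$.) The four branches are full, and their
inverses $A_i$ are listed in the following table. The last column gives the
values at $A_i\bx$ of the linear forms
\[
u=y+z,\qquad v=x+z,\qquad w=x+y.
\]
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
i & A_i\bx & \det A_i & (u,v,w)\text{ at }A_i\bx\\ \hline
1 & (x+y+z,\ y,\ z) & 1 & (u,\ u+v,\ u+w)\\
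2 & (x,\ x+y+z,\ z) & 1 & (u+v,\ v,\ v+w)\\
3 & (x,\ y,\ x+y+z) & 1 & (u+w,\ v+w,\ w)\\
4 & (y+z,\ x+z,\ x+y) & 2 & (v+w,\ u+w,\ u+v)
\end{array}
\end{equation}

\begin{proposition}[{\cite[Proposition~16 and Remark~18]{AL18}}]\label{prop:reverse}
The projective map of the Reverse algorithm preserves the measure on $\Delta$
with density
\[
\frac{1}{(1-x)(1-y)(1-z)}.
\]
The total mass of this measure is $\pi^2/4$.
\end{proposition}

\begin{proof}
The function $h=1/(uvw)$ is homogeneous of degree $-3$ and equals the given
density on $\Delta$. By the table, equation \eqref{eq:transfer} reads
\begin{align*}
\frac{1}{uvw}={}&\frac{1}{u(u+v)(u+w)}+\frac{1}{v(u+v)(v+w)}
+\frac{1}{w(u+w)(v+w)}\\
&+\frac{2}{(u+v)(u+w)(v+w)}.
\end{align*}
After clearing denominators, this is the expansion \eqref{eq:identity}. The
measure is therefore invariant.

On $\Delta$ we have $u+v+w=2$, so that
$h=\frac12\left(\frac1{uv}+\frac1{uw}+\frac1{vw}\right)$. By symmetry, the three
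terms in parentheses have the same integral, namely
\begin{equation}\label{eq:mass}
\int_0^1\int_0^{1-x}\frac{dy\,dx}{(1-x)(1-y)}
=\int_0^1\frac{-\log x}{1-x}\,dx=\frac{\pi^2}{6}.
\end{equation}
The mass is thus $\frac32\cdot\frac{\pi^2}{6}=\frac{\pi^2}{4}$.
\end{proof}

\begin{remark}
Expanding $(u+v)(u+w)(v+w)$ amounts to choosing the winner of each game in a
tournament between three players. Either one player loses twice, which gives the
three Arnoux-Rauzy branches, or the outcome is cyclic, which gives the central
branch. The two cyclic outcomes account for the factor $\det A_4=2$.
\end{remark}

\section{The Cassaigne algorithm}\label{sec:cassaigne}

This algorithm maps $(x,y,z)$ to $(x-z,z,y)$ if $x>z$, and to $(y,x,z-x)$ if
$x<z$. Both branches are full. Their inverses $C_a\bx=(x+y,z,y)$ and
$C_b\bx=(y,x,y+z)$ have determinant $-1$.

\begin{proposition}[{\cite[Proposition~22]{AL18}}]\label{prop:cassaigne}
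The projective map of the Cassaigne algorithm preserves the measure on $\Delta$
with density
\[
\frac{1}{(1-x)(1-z)}.
\]
The total mass of this measure is $\pi^2/6$.
\end{proposition}

\begin{proof}
Keep $u=y+z$ and $w=x+y$, and put $s=x+y+z$ and $h=1/(suw)$. The triple
$(s,u,w)$ becomes $(u+w,u,s)$ at $C_a\bx$ and $(u+w,s,w)$ at $C_b\bx$. Hence
\eqref{eq:transfer} is the Farey identity \eqref{eq:farey} for the pair $(u,w)$,
divided by $s$. The mass was computed in \eqref{eq:mass}.
\end{proof}

\section{The Brun algorithm}\label{sec:brun}

Let $d\geq2$. At each step of the Brun algorithm, the largest coordinate is
decreased by the second largest one. The map commutes with permutations of the
coordinates, so we describe the density where $x_1<\dots<x_d$ and extend it by
symmetry.

For a set of indices $I$ and $t>0$, define
\[
R_I(t)=\int_0^\infty e^{-ts}\prod_{i\in I}\frac{1-e^{-x_is}}{x_i}\,ds,
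\]
so that $R_\emptyset(t)=1/t$. (We recall integrals of this kind from the work of
Berthé, Lhote and Vallée on the multiplicative Brun algorithm \cite{BLV18}, and
claim no novelty for them.) We have
\begin{align}
R_I(t)-R_I(t+x_j)&=x_j\,R_{I\cup\{j\}}(t) &&\text{if } j\notin I,
\label{eq:difference}\\
t\,R_I(t)&=\sum_{j\in I}R_{I\setminus\{j\}}(t+x_j) &&\text{if } I\neq\emptyset.
\label{eq:parts}
\end{align}
In \eqref{eq:difference}, the two integrands are equal. Equation
\eqref{eq:parts} is an integration by parts: the product vanishes at $s=0$, and
its factor of index $j$ has derivative $e^{-x_js}$.

\begin{proposition}[{\cite[Propositions~27 and~28]{AL18}}]\label{prop:brun}
The projective map of the Brun algorithm preserves the measure on $\Delta$ whose
density is symmetric and is given for $x_1<\dots<x_d$ by
\[
\frac{1}{x_{d-1}}\sum_{K_1\subset\dots\subset K_{d-1}}\ \prod_{k=1}^{d-1}
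\frac{1}{1-\sum_{i\in K_k}x_i}.
\]
The sum is over the chains with $K_1=\{d-1\}$, $K_{d-1}=\{1,\dots,d-1\}$ and
$|K_k|=k$.
\end{proposition}

\begin{proof}
Let $I=\{1,\dots,d-2\}$ and $J=\{1,\dots,d-1\}$. Let $h$ be the symmetric
function equal to $R_I(x_d)/x_{d-1}$ for $x_1<\dots<x_d$. It is homogeneous of
degree $-d$.

A preimage of $\bx$ under $F$ is obtained by choosing a coordinate and adding to
it the largest of the others. We thus either add $x_{d-1}$ to $x_d$, or add
$x_d$ to some $x_j$ with $j\in J$; in the second case $x_d$ becomes the second
largest coordinate. All determinants are $1$, so the right side of
\eqref{eq:transfer} is
\[
\frac{R_I(x_d+x_{d-1})}{x_{d-1}}
+\sum_{j\in J}\frac{R_{J\setminus\{j\}}(x_d+x_j)}{x_d}
\overset{\eqref{eq:parts}}{=}\frac{R_I(x_d+x_{d-1})}{x_{d-1}}+R_J(x_d)
\overset{\eqref{eq:difference}}{=}\frac{R_I(x_d)}{x_{d-1}}=h(\bx).
\]
Hence $h\,dm$ is invariant. To identify $h$, iterate \eqref{eq:parts}:
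\[
R_I(x_d)=\sum_{\emptyset=B_0\subset\dots\subset B_{d-2}=I}\ \prod_{k=0}^{d-2}
\frac{1}{x_d+\sum_{i\in B_k}x_i},\qquad |B_k|=k.
\]
On $\Delta$ we have $x_d+\sum_{i\in B_k}x_i=1-\sum_{i\in J\setminus B_k}x_i$,
and the stated formula follows with $K_k=J\setminus B_{d-1-k}$.
\end{proof}

\begin{remark}
In \cite{AL18} this density is divided by the constant $(d-1)!$. For $d=3$ the
sum has a single term, and $h=1/\bigl(x_2(1-x_2)(1-x_1-x_2)\bigr)$.
\end{remark}

\section{Additional remarks}\label{sec:remarks}

\subsection{Uniqueness of the measure}

The proof of ergodicity in \cite{ILT26} applies Rényi's criterion to a jump
transformation, and takes as an input that the Rauzy gasket has measure $0$.
Since we have a finite invariant measure, both can be avoided. The argument
below is a version of a classical one, based on the recurrence of a positive
matrix and on bounded distortion; compare \cite{Vee82,Sch00}. A recurrent
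positive matrix is also used in \cite{ILT26}, to show that cylinders shrink.

\begin{lemma}\label{lem:ergodic}
Suppose that the branches are full, that $f$ preserves a finite measure $\mu$
equivalent to $m$, and that some product $P=A_{j_1}\cdots A_{j_k}$ has positive
entries. Then $\mu$ is ergodic, and every finite invariant measure which is
absolutely continuous with respect to $m$ is a multiple of $\mu$.
\end{lemma}

\begin{proof}
We discard the null set of points whose orbit is not defined. Given $\bx$, let
$M_n=A_{i_1}\cdots A_{i_n}$, where $F^{r-1}(\bx)\in\Lambda_{i_r}$ for each $r$.
The cylinder of rank $n$ containing $\bx$ is the simplex
$\Delta_n(\bx)=g_{M_n}(\Delta)$, and $f^n\circ g_{M_n}$ is the identity.

\emph{Recurrence.} Let $N$ be the set of points whose orbit visits $g_P(\Delta)$
only finitely often. Then $g_P(N)\subset N\cap g_P(\Delta)$, and the latter set
is null by the Poincaré recurrence theorem. So $N$ is null. Hence, for almost
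every $\bx$, we have $M_{n+k}=M_nP$ for infinitely many $n$.

\emph{Distortion and contraction.} Let $p$ and $q$ be the smallest and largest
entries of $P$, and let $\kappa=p/q$. Let $M$ be an invertible nonnegative
matrix with column sums $c_1,\dots,c_d$, and let $c=\sum_i c_i$. The column sums
$c'_j=\sum_i c_iP_{ij}$ of $MP$ lie in $[pc,qc]$, hence so does $\|MP\bx\|$ for
$\bx\in\Delta$. By Lemma~\ref{lem:jacobian}, every Borel set $E\subset\Delta$
satisfies
\begin{equation}\label{eq:distortion}
\frac{m(g_{MP}(E))}{m(g_{MP}(\Delta))}\geq\kappa^d\,\frac{m(E)}{m(\Delta)}.
\end{equation}
Moreover, if $\bv_1,\dots,\bv_d$ are the vertices of $g_M(\Delta)$, then those
of $g_{MP}(\Delta)$ are the convex combinations $\sum_i(c_iP_{ij}/c'_j)\bv_i$.
Choose $i$ with $c_i\geq c/d$. All these combinations give weight at least
$\kappa/d$ to $\bv_i$, so the diameter of $g_{MP}(\Delta)$ is at most
$1-\kappa/d$ times that of $g_M(\Delta)$. By recurrence, the nested simplices
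$\Delta_n(\bx)$ shrink to $\bx$ for almost every $\bx$. The cylinders therefore
generate the Borel sets, up to null sets.

\emph{Conclusion.} Let $E=f^{-1}(E)$ have positive measure. By the martingale
convergence theorem, the ratio $m(E\cap\Delta_n(\bx))/m(\Delta_n(\bx))$ tends to
$0$ for almost every $\bx\notin E$. But $E\cap\Delta_n(\bx)=g_{M_n}(E)$, so for
almost every $\bx$, recurrence and \eqref{eq:distortion} show that this ratio is
infinitely often at least $\kappa^d m(E)/m(\Delta)$. Hence $E$ has full measure,
and $\mu$ is ergodic. Finally, let $\nu\ll m$ be finite and invariant. The
Birkhoff averages of the indicator of a Borel set $B$ tend to
$\mu(B)/\mu(\Delta)$ $\mu$-almost everywhere, hence $\nu$-almost everywhere.
Integrating them gives $\nu(B)=\nu(\Delta)\mu(B)/\mu(\Delta)$.
\end{proof}

\begin{corollary}
The Reverse and Cassaigne algorithms each have exactly one absolutely continuous
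invariant probability measure, and it is ergodic. The respective densities are
\[
\frac{4}{\pi^2(1-x)(1-y)(1-z)}\qquad\text{and}\qquad\frac{6}{\pi^2(1-x)(1-z)}.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:ergodic} to the measures of
Propositions~\ref{prop:reverse} and~\ref{prop:cassaigne}, with the matrices
\[
A_4^2=\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}
\qquad\text{and}\qquad
(C_aC_b)^3=\begin{pmatrix}2&3&2\\2&2&1\\1&2&1\end{pmatrix}.
\qedhere
\]
\end{proof}

\begin{remark}
The recurrence step does not use the positivity of $P$. With $A_4$ in place of
$P$, it shows that almost every orbit of the Reverse algorithm enters the
central triangle. This is the known fact that the Rauzy gasket has measure $0$
\cite{Lev93,AS13}.
\end{remark}

\subsection{The invariant domain}

The table \eqref{eq:table} also contains the invertible extension of the Reverse
algorithm found in \cite{AL18}. Put $S=A_4$, so that $(u,v,w)=S\bx$ and
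$S\Lambda=\Lambda_4$ is the central cone. The last column of the table says that
$SA_i=A_i^\top S$ for all $i$. Therefore the cones
$A_i^\top\Lambda_4=SA_i\Lambda=S\Lambda_i$ partition $\Lambda_4$. The map
$(\bx,\ba)\mapsto(A_i^{-1}\bx,A_i^\top\ba)$ sends $\Lambda_i\times\Lambda_4$
onto $\Lambda\times S\Lambda_i$, and these four pieces form a bijection of
$\Lambda\times\Lambda_4$, up to null sets. Relations of the form
$SA_i=A_i^\top S$ express self-duality in the sense of Schweiger \cite{Sch00};
see \cite{Ito26} for a systematic study, and \cite{Siu26} for their analogue on
graphs.

\end{document}
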